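\documentclass[twoside,10pt]{article}

\usepackage{amsmath,latexsym,amssymb}

\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\Box$}
\def\m{{\mathfrak m}}
\def\fa{{\mathfrak a}}
\def\fc{{\mathfrak c}}
\def\fl{{\mathfrak l}}
\def\fs{{\mathfrak s}}
\def\fp{{\mathfrak p}}
\def\R{{\mathcal R}}
\def\G{{\mathcal G}}
\def\F{{\mathcal F}}
\def\hgt{{\rm ht}\,}
\def\tr{{\rm tr}}
\def\ov{\overline}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{\bf Cohen-Macaulay blowup algebras \\ in a linkage class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-0.5in}

\begin{abstract}
Let $I$ be an ideal of height $g$ and analytic spread $\ell$ that
satisfies $G_{\ell}$. If $I$ is perfect of height two or perfect
Gorenstein of height three, then the Cohen-Macaulayness of its Rees
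algebra ${\mathcal R}$ forces the expected reduction number and a
Cohen-Macaulay special fiber ring ${\mathcal F}$. We prove that
neither conclusion holds for licci ideals, even in regular local
rings and even for generic complete intersections. The first one
fails already for licci Gorenstein ideals of height four. It fails,
in fact, in every even linkage class in the following sense. In a
Gorenstein local ring with infinite residue field, every
zero-dimensional ideal of height at least three, and every
one-dimensional Cohen-Macaulay generic complete intersection of
height at least four, is evenly linked to an ideal with $G_{\ell}$
whose Rees algebra is Cohen-Macaulay and whose reduction number is
$\ell-g+2$.
\end{abstract}

\section{Introduction}

\noindent Let $(R,\m)$ be a Gorenstein local ring with infinite
residue field and let $I$ be an $R$-ideal of height $g\geq 2$. The
blowup of ${\rm Spec}(R)$ along $V(I)$, its exceptional divisor and
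its closed fiber are described by the {\it Rees algebra}, the {\it
associated graded ring} and the {\it special fiber ring},
\[
\R=\bigoplus_{j\geq 0}I^j,\qquad \G=\bigoplus_{j\geq 0}I^j/I^{j+1},
\qquad \F=\bigoplus_{j\geq 0}I^j/\m I^j .
\]
The {\it analytic spread} of $I$ is $\ell=\dim\F$, and $\ell-g$ is
its {\it analytic deviation}. A subideal $J$ is a {\it reduction} of
$I$ if $I^{n+1}=JI^n$ for some $n$, and $r_J(I)$ denotes the first
such $n$. The {\it reduction number} $r$ of $I$ is the minimum of
$r_J(I)$ over the reductions generated by $\ell$ elements. The ideal
satisfies $G_{\ell}$ if $I_{\fp}$ needs at most $\dim R_{\fp}$
generators whenever $\fp\supset I$ and $\dim R_{\fp}<\ell$. It is
{\it strongly Cohen-Macaulay} if its Koszul homology is
Cohen-Macaulay. The main examples are the {\it licci} ideals, that
is, the ideals in the linkage class of a complete intersection
\cite{H}.

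For strongly Cohen-Macaulay ideals with $G_{\ell}$, one numerical
condition controls all three algebras. Suppose that $I$ has the {\it
expected reduction number}, which means that $r\leq\ell-g+1$. Then
$\R$ and $\G$ are Cohen-Macaulay by Johnson and Ulrich \cite{JU},
and $\F$ is Cohen-Macaulay by Corso, Ghezzi, Polini and Ulrich
\cite[2.11]{CGPU}. Further sufficient conditions for $\F$ were found
by Monta\~no \cite{M} and, for modules, by Costantini \cite{C}.

We are concerned with the converse. If $\R$ is Cohen-Macaulay, does
$I$ have the expected reduction number? Is $\F$, at least,
Cohen-Macaulay? The first question has an affirmative answer for
perfect ideals of height two (see \cite[5.4]{U}). Polini and Ulrich
proved the same for perfect Gorenstein ideals of height three and,
under a hypothesis on a Fitting ideal, for ideals of positive
analytic deviation with $\ell+1$ generators \cite[3.1 and 2.1]{PU}.
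The Cohen-Macaulayness of $\F$ in these three cases is
\cite[3.4--3.6]{CGPU}. Some restriction on $I$ is needed, as every
$\m$-primary ideal is strongly Cohen-Macaulay. An example of D'Anna,
Guerrieri and Heinzer leads to a negative answer in a singular ring
\cite[2.6 and 3.3]{CGPU}, and D'Cruz gave $\m$-primary monomial
examples in three variables \cite[4.1]{D}. These ideals are not
licci: the former is not perfect, and the latter are excluded by the
criterion of \cite{HU2}. Since the two low height cases are the
model examples of licci ideals, it is natural to ask both questions
for licci ideals in regular local rings. To our knowledge neither
has been decided there.

In this article we show that both answers are negative, and that no
condition on the even linkage class can repair the first one in
analytic deviation zero or one, once the height is at least three or
four, respectively.

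\medskip

The paper is organized as follows. In Section 2 we prove a criterion
for $\R$ and $\G$ to be Cohen-Macaulay with $r=\ell-g+2$ (see
Theorem~\ref{criterion}). It involves only a residual intersection
$K=J:I$ and a large subideal $\fc$ of $K$ with $\fc I=\fc J$. The
socle of $R/K$ then detects a failure of the Cohen-Macaulay property
of $\F$. Ideals with $\fc I=\fc J$ were studied by Aberbach and
Huneke \cite{AH}, and by Hyry \cite{Hy} in the presence of a
Cohen-Macaulay Rees algebra.

Section 3 contains the main construction. It produces ideals
satisfying this criterion by means of four double links (see
Theorem~\ref{construction}). The first two push several generators
into a high power of $\m$. We then multiply another generator of the
subideal by a suitable element and undo the two double links, up to
a small perturbation. The residual intersection does not depend on
that perturbation, and this is what allows us to verify the
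criterion. As a consequence, every Cohen-Macaulay ideal of dimension
$s\leq 1$ and height at least $s+3$, generically a complete
intersection if $s=1$, is evenly linked to an ideal with $G_{\ell}$,
a Cohen-Macaulay Rees algebra and $r=\ell-g+2$ (see
Theorem~\ref{everyclass}). The ideals of Kustin and Miller \cite{KM}
suggested the construction, and for $s=1$ its links are modeled on
those of the deviation two Gorenstein ideals of Huneke and Ulrich
\cite{HU1}.

In Section 4 we turn to regular local rings. We obtain licci ideals
for which $\R$ is Cohen-Macaulay and $\F$ is not. They are
$\m$-primary of any height $g\geq 3$, or generically complete
intersections of any height $g\geq 4$ (see Theorem~\ref{licci}). We
also obtain licci Gorenstein ideals of any height $g\geq 4$ with a
Cohen-Macaulay Rees algebra and $r=\ell-g+2$ (see
Theorem~\ref{gorenstein}). Thus the heights in \cite[5.4]{U},
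\cite[3.4]{CGPU} and \cite[3.1]{PU} cannot be raised, even among
licci ideals. Analytic deviation two or more is not treated here.

\medskip

\section{Cohen-Macaulayness of $\R$ and $\G$ beyond the expected
reduction number}

\noindent Throughout the paper $(R,\m)$ is a Gorenstein local ring
of dimension $d$ with infinite residue field, $s\in\{0,1\}$, and
$g=d-s\geq 3$. We call an ideal {\it admissible} if it is
Cohen-Macaulay of height $g$ and, in case $s=1$, generically a
complete intersection. Admissible ideals satisfy $G_d$.

The criterion of this section is Theorem~\ref{criterion}. Its proof
passes to dimension one through the following standard facts from
linkage. Colons of fractional ideals are taken in the total ring of
quotients.

\begin{Lemma}\label{curve}
Let $I$ be admissible and let $J=(a_1,\ldots,a_d)\subset I$ be such
that $K=J:I$ is $\m$-primary. Assume that $a_1,\ldots,a_{d-1}$ is a
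regular sequence and, if $s=1$, that $\fa=(a_1,\ldots,a_{d-1})$
agrees with $I$ at the minimal primes of $I$. Let bars denote images
in $\ov R=R/(\fa:I)$ and write $a=\ov{a_d}$. Then $(\fa:I)\cap
I^s=\fa$, the ring $\ov R$ is Cohen-Macaulay of dimension one, and
$a$ is regular on it. Moreover, for $\Phi=a^{-1}\ov I$, the
fractional ideal $\Phi^s$ is a canonical module of $\ov R$ and $\ov
K=\ov R:\Phi$.
\end{Lemma}
\demo If $s=0$ then $\fa:I=\fa$ and $\ov R$ is Gorenstein. If $s=1$
then $\fa:I$ is a geometric link of $I$. Hence $(\fa:I)\cap I=\fa$,
and $\ov R$ is Cohen-Macaulay with canonical module $I/\fa=\ov I$
\cite{PS}. In both cases $a$ is regular because $a\ov R$ contains
$\ov K\,\ov I$, an ideal of height one. Clearly $\ov K\subset\ov
R:\Phi\subset\ov R$. If $\ov c\in\ov R:\Phi$, then $cI\subset
(J+(\fa:I))\cap I=J$, so $c\in K$. \QED

\begin{Theorem}\label{criterion}
Let $I$ be admissible, and let $J\subset I$ be generated by $d$
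elements, with $K=J:I$ being $\m$-primary. Assume that $I\not\subset
K$ and that there is an ideal $\fc$ with
\[
\m K\subset\fc,\qquad K=J+\fc,\qquad \fc I=\fc J .
\]
Then:
\begin{itemize}
\item[$(a)$] $\ell=d$ and $r=s+2=\ell-g+2$;
\item[$(b)$] $\G$ and $\R$ are Cohen-Macaulay;
\item[$(c)$] if $\m(K:\m)\not\subset\fc$, then $\F$ is not
Cohen-Macaulay.
\end{itemize}
\end{Theorem}
\demo Since $\fc$ is faithful, $J$ is a reduction of $I$. Suppose
that $s=1$ and $\ell=g$. A minimal reduction of $I$ is then unmixed
and agrees with $I$ generically. So $I$ is a complete intersection
and has no proper reduction, contrary to $K\neq R$. Thus $\ell=d$.

Let $a_1,\ldots,a_d$ be general generators of $J$. They form a
superficial sequence for $I$ (see \cite[Chapter 8]{SH}), and
Lemma~\ref{curve} applies. We use its notation. As
$\ov\fc\,\Phi=\ov\fc$, for $j\geq 2$ we have
\[
\ov\fc\ \subset\ \ov R:\Phi^j\ \subset\ \ov R:\Phi^2\ \subset\ \ov
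R:\Phi=\ov K=\ov\fc+a\ov R .
\]
Here $a\notin\ov R:\Phi^2$, for otherwise $\ov I=a\Phi\subset\ov K$.
Since $\m a\subset\ov\fc$, the module $\ov K/\ov\fc$ has length one
and $\ov R:\Phi^j=\ov\fc$ for $j\geq 2$. Now $\ov
R:\Phi^j=\Phi^s:\Phi^{s+j}$. By canonical duality,
$\Phi^{s+2}/\Phi^{s+1}$ has length one and $\Phi^j=\Phi^{s+2}$ for
$j\geq s+2$. It follows that
\begin{equation}\label{eq1}
a^j\Phi^{s+2}\cap\ov I^{\,s}=\ov I^{\,j}\qquad\mbox{for every }j\geq
s .
\end{equation}
Indeed, this is clear unless $j=s+1$. In that case $\ov I^{\,s+1}$
has colength one in $a^{s+1}\Phi^{s+2}$, and the latter is not
contained in $a^s\Phi^s$ because $a\notin\ov R:\Phi^2$.

Next we lift (\ref{eq1}) to $R$ by a variant of Sally's descent
argument (compare \cite[2.2]{HM}). For $0\leq i\leq d-1$ set
$R_i=R/(a_1,\ldots,a_i)$. Fix $i\leq d-2$ and let
$N_j=\bigcup_n(I^{j+n}R_i:I^n)$ be the Ratliff-Rush closure of
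$I^jR_i$ \cite{RR}. Since $a_{i+1}$ is regular and superficial, one
has $I^{n+1}R_i:a_{i+1}=I^nR_i$ for $n\gg0$. Hence
$N_j:a_{i+1}=N_{j-1}$. We prove by decreasing induction on $i$ that
$N_j=I^jR_i$ for all $j$. It suffices to show
\begin{equation}\label{eq2}
N_j\subset I^jR_i+(a_{i+1})\qquad\mbox{for }j\geq 1,
\end{equation}
because then $N_j=I^jR_i+a_{i+1}N_{j-1}$ and one can induct on $j$.
For $i<d-2$, (\ref{eq2}) follows from the induction hypothesis. Let
$i=d-2$. Then $N_j\subset I^sR_i$, since for $s=1$ the ideal $IR_i$
is unmixed and generically generated by a regular element. The image
of $N_j$ in $\ov R$ lies in $a^j\Phi^{s+2}$, hence in $\ov I^{\,j}$
by (\ref{eq1}). As $I^sR_{d-1}$ embeds into $\ov R$, we obtain
(\ref{eq2}).

Therefore $I^jR_i:a_{i+1}=I^{j-1}R_i$ for all $j\geq1$ and $i\leq
d-2$. So the initial forms of $a_1,\ldots,a_{d-1}$ are a regular
sequence on $\G$, the factor ring $\G'$ is the associated graded
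ring of $I/\fa$, and $\fa\cap I^j=\fa I^{j-1}$ for $j\geq 1$
\cite{VV}. For $j\geq s$ one has $[\G']_j=\ov I^{\,j}/\ov
I^{\,j+1}$. By (\ref{eq1}), multiplication by the initial form of
$a_d$ is injective in these degrees. If $s=1$, the remaining
component $[\G']_0=R/I$ has positive depth. Hence the
one-dimensional ring $\G'$ has no socle, and $\G$ is Cohen-Macaulay.
Furthermore
\begin{equation}\label{eq3}
I^j/JI^{j-1}\cong\Phi^j/\Phi^{j-1}\qquad\mbox{for }j\geq 1,
\end{equation}
so that $r_J(I)=s+2$.

We must exclude a smaller value for another minimal reduction $J'$.
Let $\alpha_i$ be the top degree of $H^i_{\G_+}(\G)$. The ring $\G$
is a module over a polynomial ring in $d$ variables, with top
generator degree $r_{J'}(I)$. This gives Trung's inequalities
\cite[3.2]{T},
\[
\alpha_d+d\ \leq\ r_{J'}(I)\ \leq\ \max\{\alpha_i+i\mid i\leq d\}.
\]
The regular sequence above shows that $H^i_{\G_+}(\G)=0$ for $i<d-1$
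and that $\alpha_{d-1}+d-1$ is at most the top degree of
$H^0_{\G_+}(\G')$, which is $\leq 0$. Taking $J'=J$ we obtain
$\alpha_d+d\geq s+2$. Hence $r=s+2$, which proves $(a)$. Since $I$
satisfies $G_{\ell}$, $\G$ is Cohen-Macaulay and $r<\ell$, the ring
$\R$ is Cohen-Macaulay by \cite[3.6]{SUV}. This proves $(b)$.

Finally, fix $c\in\m(K:\m)\setminus\fc$. The ideal $J$ spans the
vector space $K/\fc$. So by the general choice of the $a_i$ we may
assume that either $\fc+\fa=K$ or $c\notin\fc+\fa$. Now $\fc+\fa$
has colength at most one in $K$, and the larger ideal $\fc+(\fa:I)$
has colength one. The two are therefore equal, and $\ov
c\notin\ov\fc$.

Suppose that $\F$ is Cohen-Macaulay. The images of the $a_i$ form a
regular sequence on $\F$, so their relations are Koszul relations.
This gives $JI^{s+1}\cap\m I^{s+2}=\m JI^{s+1}$, as in
\cite[2.7]{CGPU}. By (\ref{eq3}) we have $\m I^{s+2}\subset
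JI^{s+1}$, and hence $\m\Phi^{s+2}=\m\Phi^{s+1}$. Dualizing into
$\Phi^s$ yields $\ov\fc:\ov\m=\ov K:\ov\m$. Thus $\ov c\in\ov\fc$, a
contradiction. \QED

\bigskip

The hypothesis in $(c)$ strengthens the inequality $\m(K:\m)\neq\m
K$, which defines the Burch ideals of \cite{DKT}.

\medskip

\section{Cohen-Macaulayness of $\R$ and $\G$ in an even linkage
class}

\noindent From now on we assume that $g\geq s+3$. The construction
starts from the following data.

\begin{Definition}\label{seed}
{\rm Let $H$ be an admissible ideal or the unit ideal. A {\it seed}
for $H$ consists of elements $z_1,\ldots,z_d$ of $H$, an ideal $\fl$
and an element $v\in\m$. Writing $Z=(z_1,\ldots,z_d)$ and $L=Z:H$,
we require that $z_1,\ldots,z_{g-1}$ is a regular sequence, that $L$
is $\m$-primary, and that
\begin{itemize}
\item[(S1)] $\m L\subset\fl$ and $L=Z+\fl$;
\item[(S2)] $vH\not\subset L$ and $\m vH\subset\fl$;
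\item[(S3)] $\fl H\subset(\fl:v)Z$;
\item[(S4)] every syzygy of $z_1,\ldots,z_d$ is the sum of a Koszul
syzygy and a syzygy with entries in $\fl$.
\end{itemize}
}
\end{Definition}

These conditions persist if $v$ is changed by an element of $\m L$.
We divide the sequence $z_1,\ldots,z_d$ into four consecutive parts
\[
h,\quad x,\quad y',\quad y''\qquad\mbox{of lengths}\qquad
d-2s-3,\quad 1,\quad s+1,\quad s+1 .
\]
We regard $y=(y',y'')$ as a column vector, and we split every vector
of length $2s+2$ into halves in the same way. The ring $Q=R/(h)$ is
Gorenstein of dimension $2s+3$. In it, $x,y'$ is a regular sequence
and $\hgt(x,y)\geq s+3$.

A {\it matrix of type $s$} is an arbitrary $2$ by $2$ matrix if
$s=0$, and an alternating $4$ by $4$ matrix if $s=1$. We write
$\nu(X)$ for its determinant or its Pfaffian, respectively. Such a
matrix has the block form
\[
X=\begin{pmatrix}X_1\rho&*\\ *&X_2\rho\end{pmatrix},\qquad
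\rho=1\ \mbox{ if }s=0,\qquad
\rho=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\ \mbox{ if }s=1,
\]
with scalars $X_1,X_2$. For $\widehat p=Xp$, elimination gives
\begin{equation}\label{elim}
\begin{array}{ll}
\widehat p\,''=X_2\,\rho p'' & \mbox{if }p'=0,\\[3pt]
\widehat p\,'=(\nu(X)/X_2)\,\rho p' & \mbox{if }\widehat
p\,''=0\mbox{ and }X_2\mbox{ is a unit}.
\end{array}
\end{equation}
For $s=1$ one uses that $C\rho\, C^{\tr}=(\det C)\rho$ and
$\nu(X)=X_1X_2-\det C$, where $C$ is the upper right block. The same
formulas hold with the two halves interchanged.

Let $A$ and $B$ be generic matrices of type $s$, let $u$ be a
generic vector of length $2s+2$, and let $V$ be one more variable.
Define
\[
q=Ay+xu,\qquad w=Vy+Bq,\qquad \widetilde B=B+VA^{-1}.
\]
The matrix $\widetilde B$ has type $s$. Once $\nu(A)$ is inverted,
\begin{equation}\label{tilde}
w\equiv\widetilde Bq\quad\mbox{and}\quad x\widetilde B\equiv
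xB\qquad\mbox{modulo }Vx .
\end{equation}
We also need the polynomials
\begin{eqnarray*}
D_1&=&\nu(A)\widetilde B_1\ =\ \nu(A)B_1\pm VA_2,\\
D&=&\nu(A)\nu(\widetilde B)\ =\ V^2+\tau V+\nu(A)\nu(B),\\
\Omega&=&A_2\,\nu(A)\,D_1D ,
\end{eqnarray*}
where $\tau$ is bilinear in the entries of $A$ and $B$.

The four double links are listed below. All ideals are taken in
$Q[A,u,B,V]$, and $I_0$ is the extension of $H$.
\[
\begin{array}{c|c|c|l}
i&Y_i&\theta_i&\qquad I_i\\ \hline
1&(x,y')&A_2&(x,y',q'')+A_2H\\
2&(x,q'')&\nu(A)/A_2&(x,q)+\nu(A)H\\
3&(Vx,q'')&D_1/\nu(A)&(Vx,w',q'',B_1x)+D_1H\\
4&(Vx,w')&D/D_1&(Vx,w,\nu(B)x)+DH
\end{array}
\]
We keep this notation when some of the variables are replaced by
ring elements.

\begin{Lemma}\label{heights}
In $Q[A,u,B,V]$ one has, for $1\leq i\leq 4$,
\begin{equation}\label{ht}
\hgt(Y_i,\Omega)\geq s+3,\quad \hgt(V,q)\geq 2s+3,\quad
\hgt(x,y,D)\geq 2s+3 .
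\end{equation}
The variables can be replaced one after another by elements of $Q$
so that $(\ref{ht})$ remains true. At each step the element can be
taken in any prescribed coset of an $\m$-primary ideal.
\end{Lemma}
\demo We count codimensions fiber by fiber, using the following
observation. Let $p$ be a vector over a field with $p'\neq 0$. The
matrices $X$ of type $s$ with $(Xp)''=0$ form a linear space of
codimension $s+1$, and $X_2\nu(X)$ does not vanish identically on
it. Indeed, one can set $X_2=1$, solve for the lower left block, and
then choose $X_1$ freely. The same holds with the halves
interchanged.

The leading coefficient of $\Omega$ as a polynomial in $V$ is $\pm
A_2^2\nu(A)$. Hence $\Omega$ is regular modulo $Y_1$, which settles
$i=1$. The case $i=2$ follows from the case $i=3$, since $Y_3\subset
Y_2$.

Consider the zero set of $(Y_3,\Omega)$. Where $x\neq0$ we have
$V=0$. There $\Omega=A_2\nu(A)^3B_1\nu(B)$ imposes one condition on
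$A,B$, and $q''=0$ imposes $s+1$ conditions on $u$. Where $x=0$ and
$y'\neq0$, the observation shows that $q''=\Omega=0$ imposes $s+2$
further conditions. The part where $x$ and $y'$ vanish is covered by
the case $i=1$.

For $i=4$ we may now assume that $q''\neq0$. Then $w'=0$ imposes
$s+1$ independent affine conditions on $B$. This suffices where
$A_2\nu(A)=0$, because $(Vx,A_2\nu(A))$ has height two and does not
involve $B$. Elsewhere $w=\widetilde Bq$ by (\ref{tilde}), and
$\widetilde B$ is a translate of $B$. By the observation,
$\Omega=A_2\nu(A)^3\widetilde B_1\nu(\widetilde B)$ imposes one more
condition.

Next consider $(V,q)$. Where $x\neq0$, the equation $q=0$ imposes
$2s+2$ conditions on $u$. Where $x=0$ and $y\neq 0$, it imposes
$s+2$ conditions on $A$, for a total of at least $s+4$. The locus
where $V,x,y$ vanish has codimension at least $s+4$. So does the
zero set of $(x,y,D)$, as $D$ is monic in $V$. Since $s+4\geq 2s+3$,
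this proves (\ref{ht}).

Now suppose that (\ref{ht}) holds and that we wish to replace a
variable $W$ by an element of $t+{\mathfrak n}$, where ${\mathfrak
n}$ is $\m$-primary. Consider the minimal primes of the ideals in
(\ref{ht}) that do not contain $\m$, and choose $n\in{\mathfrak n}$
outside all of them. Let $\lambda$ run through representatives of
the residue field. Each of these primes contains $W-t-\lambda n$ for
at most one $\lambda$, so some $W-t-\lambda n$ avoids them all.
Factoring out this element preserves the bounds at primes not
containing $\m$. Primes containing $\m$ have height at least $\dim
Q=2s+3$ in any case. \QED

\begin{Lemma}\label{links}
Replace any subset of the variables by elements of $Q$ so that
$(\ref{ht})$ holds. Then $I_i/Y_i=\theta_i\cdot(I_{i-1}/Y_i)$ for
$1\leq i\leq 4$, where $\theta_i$ is a quotient of regular elements
modulo $Y_i$. Moreover,
\[
I_0/(x,y)\cong I_2/(x,q)\qquad\mbox{and}\qquad I_2/(Vx,q)\cong
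I_4/(Vx,w).
\]
\end{Lemma}
\demo The ambient ring is Cohen-Macaulay and $Y_i$ has $s+2$
generators. So $\Omega$ is regular modulo $Y_i$, and we may invert
it. Applying (\ref{elim}) to $A$ for $i=1,2$, and (\ref{elim}) and
(\ref{tilde}) to $\widetilde B$ for $i=3,4$, we obtain
\begin{equation}\label{moves}
\begin{array}{lll}
q''=\theta_1\rho y''& &\mbox{modulo }Y_1,\\
q'=\theta_2\rho y'& &\mbox{modulo }Y_2,\\
w'=\theta_3\rho q',& B_1x=\theta_3x&\mbox{modulo }Y_3,\\
w''=\theta_4\rho q'',& \nu(B)x=\theta_4B_1x&\mbox{modulo }Y_4 .
\end{array}
\end{equation}
This proves the first assertion. It also shows that $\theta_1$ and
$\theta_2$ carry $(x,y)$ to $(x,y',q'')$ and then to $(x,q)$.
Likewise $\theta_3$ and $\theta_4$ carry $(Vx,q)$ to $(Vx,w',q'')$
and then to $(Vx,w)$. The isomorphisms follow. \QED

\begin{Theorem}\label{construction}
Let a seed for $H$ be given. After changing $v$ by an element of $\m
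L$, setting $V=v$ and replacing the entries of $A,u,B$ by suitable
elements of $\m$, the $R$-ideal
\[
I=(h,\ vx,\ vy+Bq,\ \nu(B)x)+DH
\]
has the following properties.
\begin{itemize}
\item[$(a)$] $I$ is admissible. It is evenly linked to $H$ if $H\neq
R$, and it is licci if $H=R$.
\item[$(b)$] $\R$ and $\G$ are Cohen-Macaulay, $\ell=d$ and
$r=\ell-g+2$.
\item[$(c)$] If $\m(L:\m)\not\subset\fl+(h)$, then $\F$ is not
Cohen-Macaulay.
\item[$(d)$] If $H=R$ and $s=1$, then $R/I$ is Gorenstein.
\end{itemize}
\end{Theorem}
\demo We specialize in three stages by Lemma~\ref{heights}, always
preserving (\ref{ht}) and lifting the chosen elements to $R$.

First choose $N$ with $\m^N\subset\fl L$. Since $x$ is regular on
$Q$, the Artin-Rees Lemma gives $N'\geq N$ with
$\m^{N'}Q:x\subset\m^NQ$. Specialize the entries of $A$ and $u$ in
$\m^{N'}$, and set
\[
S=(h,q):_Rx,\qquad \fs=S\cap\m^N .
\]
Then $S=(h)+\fs$ and $(q)\subset\fs\subset\fl L$. By (\ref{ht}) the
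ring $Q/(q)$ is Cohen-Macaulay of dimension one. The ideal $I_2$ is
now defined over $Q$, and Lemma~\ref{links} gives $(x,q):I_2=LQ$.
Hence $LSI_2\subset(q)$, and therefore $SI_2\subset(q)$. Thus $\fs$
and $VL$ annihilate $I_2/(Vx,q)$. By Lemma~\ref{links} again,
\begin{equation}\label{key}
(\fs+VL)\cdot\big((\nu(B)x)+DH\big)\subset(h,Vx,w)\qquad\mbox{in
}R[B,V].
\end{equation}

Second, specialize $V$ to an element of $v+\m L$, which we again
call $v$. By (\ref{ht}), $v$ is regular on $Q/(q)$, and hence on its
submodule $x\cdot Q/(q)\cong R/S$. In particular the ideal
\[
\fc=v\fl+\m(h)+\fs
\]
is $\m$-primary. Third, specialize the entries of $B$ in $\fc$.
Notice that $D\equiv v^2$ modulo $\fc$. The ideal $I$ is the
preimage of $I_4$ in $R$. We set $J=(h,vx,w)$ and $K=J:I$.

We claim that
\begin{equation}\label{K}
K=vL+S .
\end{equation}
By Lemma~\ref{links}, $K$ is the annihilator of $I_2/(vx,q)$, so it
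contains $vL+S$. Conversely let $c\in K$, and compute in $Q/(q)$. We
have $cx=c'vx$ for some $c'$, so $c-c'v\in S$. Then
$c'vI_2\subset(vx)$, which gives $c'I_2\subset(x)$ and $c'\in L$.
This proves (\ref{K}). In particular $K$ is $\m$-primary.

We now prove $(a)$. Each $Y_i$ is a complete intersection of height
$s+2$ in $Q$, and $I_i$ is a proper ideal for $i\geq 1$. The modules
$I_{i-1}/Y_i$ and $I_i/Y_i$ are isomorphic. Inductively they are
maximal Cohen-Macaulay over $Q/Y_i$, and so $I_i$ is Cohen-Macaulay
of height $s+3$. Take $t\in\m I_{i-1}$ regular modulo $Y_i$, and let
$t'\in\m I_i$ represent $\theta_it$. Then
$(Y_i,t):I_{i-1}=(Y_i,t'):I_i$. Thus $I_{i-1}$, if proper, is doubly
linked to $I_i$; this is an elementary biliaison in the sense of
\cite{Ha}. Adding $h$ to the linking sequences gives links in $R$.
If $H=R$, then $I_1=(x,y',A_2)$ is a complete intersection.

It remains to see that $I$ is generically a complete intersection
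when $s=1$. As $A$ and $B$ are alternating,
\begin{equation}\label{rel}
y^{\tr}q=(u^{\tr}y)\,x,\qquad q^{\tr}w=(u^{\tr}y)\,vx .
\end{equation}
Let $\fp\neq\m$ be a prime containing $I$, so that
$I_{\fp}=J_{\fp}$. If $(q)\not\subset\fp$, then (\ref{rel}) makes
one of the $d$ generators of $J_{\fp}$ superfluous. If
$(q)\subset\fp$, then $v\notin\fp$, and so $(x,y)\subset\fp$. Hence
$D\notin\fp$ by (\ref{ht}). Since $DH\subset I\subset H$, we get
$I_{\fp}=H_{\fp}$, a complete intersection.

For $(b)$ we verify the hypotheses of Theorem~\ref{criterion}. From
(\ref{K}), (S1) and the congruence $w\equiv vy$ modulo $(q)$, we
obtain $\m K\subset\fc$ and $K=J+\fc$. If $I\subset K$, then
$v^2H\subset vL+S$. As $v$ is regular on $R/S$, this gives
$vH\subset L+S=L$, contrary to (S2). So $I\not\subset K$.

The main point is the inclusion $\fc I\subset\fc J$. By (S2) we have
$\m v^2H\subset v\fl$, so that $\m I\subset\fc$ and
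$\m(h)I\subset\fc J$. To treat $\fs$ and $v\fl$ we return to the
standard graded ring $R[B,V]$. Write $J_1,\ldots,J_d$ for the
sequence $h,Vx,w$. Then $J_i$ is homogeneous of degree
$\delta_i\in\{0,1\}$, and $J_i\equiv V^{\delta_i}z_i$ modulo $(B)$.
Let $f$ be $\nu(B)x$ or an element $D\varphi$ with $\varphi\in H$.
It is a quadratic form with $f\equiv V^2\varphi$ modulo $(B)$, where
$\varphi=0$ in the first case. Let either $\varepsilon=0$ and
$c\in\fs$, or $\varepsilon=1$ and $c\in\fl$. By (\ref{key}),
\[
V^{\varepsilon}cf=\sum_i\Gamma_iJ_i
\]
with $\Gamma_i$ homogeneous of degree $2+\varepsilon-\delta_i$.
Write $\Gamma_i\equiv\gamma_iV^{2+\varepsilon-\delta_i}$ modulo
$(B)$, with $\gamma_i\in R$. Then
\[
\sum_i\gamma_iz_i=c\varphi\in(\fl:v^{\varepsilon})Z .
\]
The membership holds by $\fs\subset\fl L$ if $\varepsilon=0$, and by
(S3) if $\varepsilon=1$. According to (S4), the vector $(\gamma_i)$
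differs by a Koszul syzygy from a vector with entries in
$\fl:v^{\varepsilon}$. The Koszul syzygy $z_ie_j-z_je_i$ is induced
by the syzygy $V^{2+\varepsilon-\delta_i-\delta_j}(J_ie_j-J_je_i)$
of $J_1,\ldots,J_d$. Subtracting such syzygies from $(\Gamma_i)$, we
may assume that all $\gamma_i$ lie in $\fl:v^{\varepsilon}$. After
specializing $V$ and $B$, each $\Gamma_i$ then lies in
\[
v^{1+\varepsilon}(\fl:v^{\varepsilon})+\fc\ \subset\ v\fl+\fc\ =\
\fc .
\]
Hence $\fc I=\fc J$, and Theorem~\ref{criterion} gives $(b)$.

As to $(c)$, notice that $v(L:\m)\subset K:\m$. If
$\m(K:\m)\subset\fc$, then $v\m(L:\m)\subset v\fl+S$. Cancelling $v$
modulo $S$ gives $\m(L:\m)\subset\fl+S=\fl+(h)$. Thus $(c)$ follows
from Theorem~\ref{criterion}$(c)$.

Finally let $H=R$ and $s=1$. Since $I/J$ has finite length, the
canonical module of $R/I$ is ${\rm Ext}^4_Q(Q/(vx,w),Q)$. This is
the Koszul homology $H_1(vx,w;Q)$, and we show that it is cyclic.

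Modulo $Y_i$, each step in (\ref{moves}) replaces a pair $p$ by
$\widehat p=\theta_i\rho p$. If $\Sigma$ is the syzygy module of $p$
over $Q/Y_i$, then that of $\widehat p$ is $\rho\Sigma$. The
identity $p^{\tr}\widehat p=0$ is a relation on $p$ and also on
$\widehat p$. Its class generates $H_1(p)=\Sigma/\langle\rho
p\rangle$ if and only if $\Sigma=\langle\rho p,\widehat p\,\rangle$.
This is also the condition for its class to generate $H_1(\widehat
p\,)=\rho\Sigma/\langle\rho\widehat p\,\rangle$. Recall that Koszul
homology is unchanged by factoring out the regular subsequence
generating $Y_i$.

The first identity of (\ref{rel}) is a relation on each of $(x,y)$,
$(x,y',q'')$ and $(x,q)$. Modulo $Y_1$ and $Y_2$ it reduces to
$p^{\tr}\widehat p=0$. It generates $H_1(x,y)$, which is zero
because $Z=L$ is $\m$-primary. Hence it generates $H_1(x,q)$. In
other words, $u^{\tr}y$ generates $((q):x)/(q)=((q):vx)/(q)$. So the
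second identity of (\ref{rel}) generates $H_1(vx,q)$. By the same
argument modulo $Y_3$ and $Y_4$, it generates $H_1(vx,w)$. \QED

\bigskip

Next we show that a seed always exists.

\begin{Theorem}\label{everyclass}
Let $R$ be a Gorenstein local ring with infinite residue field. Let
$H$ be a Cohen-Macaulay ideal with $s=\dim R/H\leq1$ and height
$g\geq s+3$. If $s=1$, assume that $H$ is generically a complete
intersection. Then $H$ is evenly linked to an ideal $I$ of analytic
spread $\ell=\dim R$ that satisfies $G_{\ell}$, has Cohen-Macaulay
$\R$ and $\G$, and has reduction number $\ell-g+2$.
\end{Theorem}
\demo By Theorem~\ref{construction} it suffices to find a seed for
$H$. Fix a regular element $\varphi\in H$. By the Artin-Rees Lemma
and Krull's Intersection Theorem there is an integer $n$ with
\[
\m^n:\varphi\subset\m^2\qquad\mbox{and}\qquad
\varphi^{s+2}\notin\m^{n-1}.
\]
The modules ${\rm Ext}^1_R(R/H,R/\m^j)$ have finite length, and
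their inverse limit is ${\rm Ext}^1_R(R/H,\widehat R)=0$. Hence for
some $n'\geq n$ the map
\begin{equation}\label{ext}
{\rm Ext}^1_R(R/H,R/\m^{n'})\longrightarrow{\rm
Ext}^1_R(R/H,R/\m^{n})
\end{equation}
is zero. Choose $N$ with $\m^N:\varphi\subset\m^{n'}$, and let
$z_1,\ldots,z_d$ be general elements of $\m^NH$. Any $g$ of them
form a regular sequence. If $s=1$, the first $g$ generate $H$ at its
minimal primes, and $z_d$ avoids the other minimal primes of
$(z_1,\ldots,z_g)$. Thus $L=Z:H$ is $\m$-primary, and
$L\subset\m^{n'}$.

The syzygies of $z_1,\ldots,z_d$ have entries in $L$, and $H$
annihilates the first Koszul homology of this sequence. This is
clear for $s=0$. For $s=1$ set $\fa_i=(z_j\mid j\neq i)$. The $i$-th
coordinate identifies the homology with $(\fa_i:z_i)/\fa_i$, and
$\fa_i:z_i=\fa_i:H\subset L$ because $R/\fa_i$ has positive depth.
In particular, for $j\leq n'$ the $R/\m^j$-module $Z/\m^jZ$ is free
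on the $z_i$.

Set $L_0=\m^nZ:H$ and $\fl=L_0+\m Z$. Multiplication by an element
$c\in L$ defines a map $H\rightarrow Z/\m^{n'}Z$. By (\ref{ext}) the
induced map to $Z/\m^nZ$ extends to $R$. This means that $c\in
Z+L_0$, and (S1) follows.

Let $(c_i)$ be a syzygy of the $z_i$, and write
$c_i\equiv\sum_j\lambda_{ij}z_j$ modulo $L_0$. The syzygy $(\varphi
c_i)$ is Koszul. So by the freeness of $Z/\m^nZ$, the matrix
$(\varphi\lambda_{ij})$ is alternating modulo $\m^n$. Hence
$(\lambda_{ij})$ is alternating modulo $\m$, which proves (S4).

Similarly, if $\sum\lambda_iz_i\in L_0$ then
$\lambda_i\in\m^n:\varphi\subset\m^2$. So there are homomorphisms
$\pi_i:L\rightarrow R/\m^2$ that send $z_i$ to $1$ and kill $L_0$
and the other $z_j$. An element of $L$ lies in $\fl$ if and only if
none of its images is a unit. Let $\sigma\in L:\m$ and $t\in\m$. For
all $t'\in\m$ one has $t'\pi_i(t\sigma)=t\pi_i(t'\sigma)$. As $\m$
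is not principal, $\pi_i(t\sigma)$ is not a unit. Therefore
\begin{equation}\label{socle}
\m(L:\m)\subset\fl .
\end{equation}

Apply Lemma~\ref{curve} to $Z\subset H$. By duality, the canonical
module $\omega$ of $R/L$ is $\Phi^{s+1}/\Phi^s$, which maps onto
$(H^{s+1}+Z)/Z$. Suppose that $H(L:\m^{n-1})\subset L$. Matlis
duality then gives $H\omega\subset\m^{n-1}\omega$, and so
$H^{s+2}\subset\m^{n-1}+Z=\m^{n-1}$. This contradicts the choice of
$n$. Hence there is $v\in L:\m^{n-1}$ with $vH\not\subset L$.
Replacing $v$ by a multiple we may assume that $\m vH\subset L$.
Notice that $v\in\m$, since $L\subset\m^n$. Now (\ref{socle}) gives
(S2). Finally, $\fl:v$ contains both $\m^n$ and $\m H$. Hence $\fl
H\subset\m^nZ+\m HZ\subset(\fl:v)Z$, which is (S3). \QED

\medskip

\section{Is $\F$ Cohen-Macaulay when $I$ is licci?}

\noindent Applied to a complete intersection,
Theorem~\ref{everyclass} yields licci ideals with a Cohen-Macaulay
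Rees algebra that do not have the expected reduction number. By
(\ref{socle}), however, the seeds used there never satisfy the
hypothesis of Theorem~\ref{construction}$(c)$. In a regular ring we
can write down seeds that do.

\begin{Theorem}\label{licci}
Let $(R,\m)$ be a regular local ring of dimension $d$ with infinite
residue field.
\begin{itemize}
\item[$(a)$] If $d\geq3$, there is an $\m$-primary licci ideal with
$r=2$ such that $\R$ and $\G$ are Cohen-Macaulay, but $\F$ is not.
\item[$(b)$] If $d\geq5$, there is a licci ideal of height $d-1$,
generically a complete intersection, with $\ell=d$ and $r=3$, such
that $\R$ and $\G$ are Cohen-Macaulay, but $\F$ is not.
\end{itemize}
These ideals are perfect, strongly Cohen-Macaulay, and satisfy
$G_{\ell}$.
\end{Theorem}
\demo Let $s=0$ in $(a)$ and $s=1$ in $(b)$. Write a regular system
of parameters as ${\bf t},\xi,\eta$ if $s=0$, and as ${\bf
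t},\xi,\eta,\zeta$ if $s=1$. Take the complete intersection $H=({\bf
t},\xi,\eta)$, the element $v=\xi\eta$, and
\[
\begin{array}{lll}
z_1,\ldots,z_d={\bf t},\,\xi^2,\,\eta^4,&L_0=(\xi\eta^3)&\mbox{if
}s=0,\\[3pt]
z_1,\ldots,z_d={\bf
t},\,\xi^2,\,\eta\zeta,\,\eta^4-\xi\zeta,&L_0=(\xi\eta^3,\xi\zeta,\zeta^2)&\mbox{if
}s=1 .
\end{array}
\]
Set $\fl=L_0+\m Z$ and ${\mathfrak d}=({\bf t},\xi,\eta^2,\zeta)$,
where $\zeta$ is read as $0$ if $s=0$. Then $v{\mathfrak
d}\subset\fl$ and $\m H\subset{\mathfrak d}$. Moreover
$L_0H\subset{\mathfrak d}Z$. The only products for which this is not
evident are
\[
\eta\cdot\xi\eta^3=\xi z_d+\zeta\cdot\xi^2,\qquad
\xi\cdot\zeta^2=-\zeta z_d+\eta^3\cdot\eta\zeta .
\]

We claim that $L=Z:H$ is the monomial ideal
\[
M=Z+L_0=({\bf
t},\,\xi^2,\,\eta^4,\,\xi\eta^3,\,\eta\zeta,\,\xi\zeta,\,\zeta^2).
\]
This is clear if $s=0$, so let $s=1$. We have seen that $M\subset
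L$. The socle of $R/M$ is spanned by $\eta^3,\xi\eta^2,\zeta$. If
$L\neq M$, then $L$ contains an element
$\sigma=c_1\eta^3+c_2\xi\eta^2+c_3\zeta$ in which some $c_i$ is a
unit. The vector space $M/(Z+\m M)$ has basis
$\xi\eta^3,\xi\zeta,\zeta^2$, and in it
\[
0=\eta\sigma=c_1\xi\zeta+c_2\xi\eta^3,\qquad
0=\xi\sigma=c_1\xi\eta^3+c_3\xi\zeta .
\]
This is impossible, and the claim follows.

Now (S1) holds. Condition (S2) holds because
$v\eta=\xi\eta^2\notin L$ and $\m H\subset{\mathfrak
d}\subset\fl:v$. Condition (S3) holds because $\fl
H\subset{\mathfrak d}Z$. Condition (S4) is automatic if $s=0$. If
$s=1$, the last coordinate identifies the first Koszul homology with
$(\fa:H)/\fa$, where $\fa=({\bf t},\xi^2,\eta\zeta)$. This module is
generated by $\xi\zeta$. So the homology is generated by the
relation
\[
\zeta^2\cdot\xi^2-\xi\eta^3\cdot\eta\zeta+\xi\zeta\cdot z_d=0,
\]
whose coefficients lie in $L_0$. Thus we have a seed.

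Finally, $\eta^3\in L:\m$, whereas $\eta^4$ does not lie in the
monomial ideal $\fl+({\bf t})=\m L+L_0+({\bf t})$. Since $h$ is part
of ${\bf t}$, the assertions follow from
Theorem~\ref{construction}. \QED

\bigskip

We close with Gorenstein ideals. In height three a Cohen-Macaulay
Rees algebra forces the expected reduction number \cite[3.1]{PU}. In
every larger height it does not.

\begin{Theorem}\label{gorenstein}
Let $R$ be a regular local ring of dimension $d\geq5$ with infinite
residue field. There is a licci Gorenstein ideal of height $g=d-1$,
generically a complete intersection and generated by $d+2$ elements,
such that $\R$ and $\G$ are Cohen-Macaulay, $\ell=d$, and
$r=3>\ell-g+1$.
\end{Theorem}
\demo Let $t_1,\ldots,t_d$ be a regular system of parameters. Take
$s=1$, $H=R$, $z_i=t_i^2$, $\fl=\m Z$ and $v=t_1\cdots t_d$. Then
$L=Z$, $v\notin L$, $\fl:v=\m$, and all syzygies of the $z_i$ are
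Koszul. So this is a seed, and Theorem~\ref{construction} applies.
\QED

\begin{Remark}
{\rm Our argument uses $s\leq1$ in an essential way, both in the
elimination formulas (\ref{elim}) and in the count of
Lemma~\ref{heights}. We do not know whether a Cohen-Macaulay Rees
algebra forces the expected reduction number for licci ideals with
$G_{\ell}$ and $\ell-g\geq2$, or for those with $g=3$ and $\ell=4$.}
\end{Remark}

\end{document}
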